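\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Conj}[Lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Question}[Lem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\csf}{csf}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\m}{\mathbf{m}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Nm}{\mathcal{N}}

\title{Increasing forests and Kazhdan--Lusztig characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
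Amending a conjecture of Haiman, Abreu and Nigro conjectured that the character of every Kazhdan--Lusztig basis element of the Hecke algebra of $S_n$ is an $\mathbb{N}[q]$-combination of the characters attached to indifference graphs. By counting increasing forests we show that this is false for every $n\geq 9$, even with non-negative real coefficients, and that it is also false at $q=1$. We then extend the increasing forest expansion to the whole Hecke algebra, and prove that its coefficients lie in $\mathbb{N}[q]$ for every Kazhdan--Lusztig element, as the conjecture predicted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1900 Frobenius packed the character table of the symmetric group into one identity,
\begin{equation}\label{eq:frob}
\sum_{\mu\vdash n}\chi^\mu(\sigma)s_\mu=p_{\lambda(\sigma)},
\end{equation}
where $\lambda(\sigma)$ is the cycle type of $\sigma\in S_n$. Summing Equation \eqref{eq:frob} over a well chosen set of permutations produces familiar symmetric functions. The whole group gives $n!h_n$. More generally, let $\m\colon[n]\to[n]$ be a \emph{Hessenberg function}, that is, a non-decreasing function with $\m(i)\geq i$. Its \emph{indifference graph} $G_\m$ has the edges $\{i,j\}$ with $i<j\leq\m(i)$. Write $\sigma\leq\m$ if $\sigma(i)\leq\m(i)$ for all $i$. The sum over $\sigma\leq\m$ is the chromatic symmetric function of $G_\m$, up to the involution $\omega$ (see \cite{SS,Sta}).

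All of this has a $q$-analogue. Let $\He_n$ be the Hecke algebra of $S_n$, with standard basis $T_w$ and irreducible characters $\chi^\mu$. We write
\[
\ch(\xi):=\sum_{\mu\vdash n}\chi^\mu(\xi)s_\mu\quad(\xi\in\He_n),\qquad\qquad C_w:=q^{\ell(w)/2}C'_w=\sum_{v}P_{v,w}(q)T_v
\]
for the Frobenius character and for the Kazhdan--Lusztig basis \cite{KL}. The sum $\sum_{\sigma\leq\m}T_\sigma$ is a basis element $C_{w_\m}$, and the permutations $w_\m$ are called \emph{codominant}. Clearman, Hyatt, Shelton and Skandera \cite{CHSS} proved that
\begin{equation}\label{eq:chss}
\ch\Big(\sum_{\sigma\leq \m}T_\sigma\Big)=X(G_\m):=\omega(\csf_q(G_\m)),
\end{equation}
where $\csf_q$ is the chromatic quasisymmetric function of Shareshian and Wachs \cite{SW}.

Haiman \cite[Conjecture 2.1]{Hai} conjectured that the coefficients of $\ch(C_w)$ in the basis $h_\lambda$ lie in $\mathbb{N}[q]$ for every $w$. For codominant $w$ this is now a theorem, due to Hikita \cite{Hik} at $q=1$ and to OpenAI \cite{OAI} in general. Haiman also observed that the remaining permutations seem to contribute no new characters. For instance, $3412$ is not codominant, but $C_{3412}=C_{s_2}C_{s_1}C_{s_3}C_{s_2}$ and $C_{s_2}^2=(1+q)C_{s_2}$, so that
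\[
\ch(C_{3412})=(1+q)X(G_{(2,3,4,4)}).
\]
He proposed \cite[Conjecture 3.1]{Hai} that one can always write $\ch(C_w)=\sum_i q^{(\ell(w)-\ell(w_i))/2}\ch(C_{w_i})$ with each $w_i$ codominant. Abreu and Nigro \cite{ANu} found that this fails for $w=62754381$, and they amended the statement by leaving the powers of $q$ free.

\begin{Conj}[Abreu--Nigro \cite{ANu}]\label{conj}
For every $w\in S_n$, the function $\ch(C_w)$ is a linear combination of the functions $X(G_\m)$ with coefficients in $\mathbb{N}[q]$.
\end{Conj}

Combined with \cite{OAI}, this would prove Haiman's positivity conjecture. Our first goal is to disprove Conjecture \ref{conj}. For $n\geq9$ consider the permutation with one-line notation
\[
\pi_n:=2,\ 3,\ n-3,\ n-2,\ \ n-4,\ n-5,\ \ldots,\ 5,\ \ 1,\ n-1,\ n,\ 4,
\]
so that $\pi_9=236751894$.

\begin{Thm}\label{thm:main1}
Conjecture \ref{conj} is false for every $n\geq 9$. More precisely:
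\begin{enumerate}
\item The function $\ch(C_{\pi_n})$ is not a combination of the $X(G_\m)$ with coefficients in $\mathbb{R}_{\geq0}[q,q^{-1}]$.
\item At $q=1$, the function $\ch(C_{\pi_9})$ is not a combination of the $X(G_\m)$ with coefficients in $\mathbb{N}$.
\end{enumerate}
\end{Thm}

The obstruction is visible in a basis introduced in \cite{ANf}. Define $\rho_n$ by $[n]_qh_n=\sum_{i=1}^nh_{n-i}\rho_i$, and put $\rho_\lambda:=\prod\rho_{\lambda_i}$. Abreu and Nigro showed there that the coefficient of $\rho_\lambda$ in $X(G_\m)$ is a $q$-count of increasing spanning forests of $G_\m$. They encode a forest by a permutation $\sigma$, and read its weight from the word $\sigma^c$ obtained by erasing the parentheses in the cycle notation of $\sigma$. Conjecture \ref{conj} therefore predicts that every $\ch(C_w)$ is $\rho$-positive. Our second goal is to show that this prediction is correct. We write $[T_y]\xi$ for the coefficient of $T_y$ in $\xi$.

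\begin{Thm}\label{thm:main2}
For every $\xi\in\He_n$ we have
\begin{equation}\label{eq:main2}
\ch(\xi)=\sum_{\sigma\in S_n}[T_{\sigma\sigma^c}](\xi T_{\sigma^c})\,\rho_{\lambda(\sigma)}.
\end{equation}
Moreover, for every $w\in S_n$ we have $\ch(C_w)=\sum_{\lambda\vdash n}c_\lambda(w)\rho_\lambda$ with $c_\lambda(w)\in\mathbb{N}[q]$.
\end{Thm}

Let $\tr_z$ be Ocneanu's trace \cite{VJ}, normalized by $\tr_z(1)=1$ and $\tr_z(\xi T_{s_n})=z\tr_z(\xi)$ for $\xi\in\He_n$.

\begin{Cor}\label{cor:main}
For every $w\in S_n$ we have $\tr_z(C_w)\in\mathbb{N}[q,z]$.
\end{Cor}

Conjecture \ref{conj} holds for smooth permutations \cite{CHSS,ANu}, so for these the positivity in Theorem \ref{thm:main2} follows from \cite{ANf}. For arbitrary $w$, the Geck--Pfeiffer recursion for class polynomials \cite[Section 8.2]{GP} gives the weaker statement $c_\lambda(w)\in\mathbb{N}[q-1]$. Haiman's positivity conjecture has recently been proved for hook shapes \cite{Hook} and verified for $n\leq10$ \cite{McN}. We do not decide it here. Theorem \ref{thm:main1} shows that it cannot be deduced from the codominant case by a positive decomposition of characters.

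Both proofs grow out of \cite{ANf}. For Theorem \ref{thm:main1}, the forests with one or two components determine the shape of the graphs that could occur in a decomposition, and these graphs turn out to have too many forests of type $(n-1,1)$. For Theorem \ref{thm:main2} we follow the strategy of that paper: we show that the two sides satisfy the same linear relations and agree on a few base cases. Commutation relations take the place of the modular law.

\section{Preliminaries}

\subsection{Symmetric functions and Hecke characters}
We write $[j]_q=(q^j-1)/(q-1)$ and $j!_q=[1]_q\cdots[j]_q$. The $\rho_\lambda$ specialize to the $p_\lambda$ at $q=1$, so they form a basis of the symmetric functions over $\mathbb{R}(q)$. We denote the coefficient of $\rho_\lambda$ in $f$ by $c_\lambda(f)$, and abbreviate $c_\lambda(X(G))$ to $c_\lambda(G)$.

Permutations are composed as functions, and $s_i=(i,i+1)$. The algebra $\He_n$ is defined over $\mathbb{Z}[q,q^{-1}]$, with $T_s^2=(q-1)T_s+q$. For an interval $I\subset[n]$ we let $S_I\subset S_n$ be the group of permutations of $I$, and $\He_I$ the corresponding subalgebra. The functional $\tau(\xi):=[T_e]\xi$ is a non-degenerate trace, and
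\begin{equation}\label{eq:tau}
[T_y]\xi=q^{-\ell(y)}\tau(\xi T_{y^{-1}}).
\end{equation}

For a composition $\alpha$ of $n$, let $\gamma_\alpha$ be the product $s_1s_2\cdots s_{n-1}$ with $s_{\alpha_1},s_{\alpha_1+\alpha_2},\ldots$ omitted. In cycle notation, $\gamma_\alpha=(1,2,\ldots,\alpha_1)(\alpha_1+1,\ldots,\alpha_1+\alpha_2)\cdots$. The $q$-analogue of Equation \eqref{eq:frob} is the following.

\begin{Thm}[Ram \cite{Ram}]\label{thm:ram}
For every composition $\alpha$ we have $\ch(T_{\gamma_\alpha})=\prod_i\rho_{\alpha_i}$.
\end{Thm}

\subsection{The Kazhdan--Lusztig basis}\label{sec:KL}
The bar involution is the ring automorphism with $\bar q=q^{-1}$ and $\overline{T_s}=T_s^{-1}$. We say that $\xi$ is \emph{self-dual of degree $k$} if $\bar\xi=q^{-k}\xi$. By \cite{KL}, $C_w$ is the only self-dual element of degree $\ell(w)$ of the form $T_w+\sum_{v\neq w}P_vT_v$, where each non-zero $P_v\in\mathbb{Z}[q]$ satisfies $2\deg P_v<\ell(w)-\ell(v)$. It follows that $C_{xy}=C_xC_y$ whenever reduced words for $x$ and $y$ have no letter in common.

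For an interval $I$ we put $C_I:=\sum_{v\in S_I}T_v$. It is self-dual of degree $\binom{|I|}{2}$, and $C_I^2=|I|!_q\,C_I$. We also need the following theorem (see \cite{Gob} for a proof valid in all Coxeter groups).

\begin{Thm}[Dyer--Lehrer \cite{DL}]\label{thm:DL}
For all $w,x,y\in S_n$, the polynomial $[T_y](C_wT_x)$ has non-negative coefficients.
\end{Thm}

\subsection{Permutations and increasing forests}
Write each cycle of $\sigma$ starting from its minimum, and list the cycles by increasing minima. Let $\alpha(\sigma)$ be the resulting sequence of cycle lengths, and let $\sigma^c$ be the permutation whose one-line notation is the resulting word. For example, $\sigma=(143)(25)$ has $\alpha(\sigma)=(3,2)$ and $\sigma^c=14325$. The word $\sigma\sigma^c$ is obtained from $\sigma^c$ by moving the minimum of each cycle to the end of that cycle. Hence
\begin{equation}\label{eq:forget}
\sigma\sigma^c=\sigma^c\gamma_{\alpha(\sigma)}\qquad\text{and}\qquad\ell(\sigma\sigma^c)=\ell(\sigma^c)+\ell(\gamma_{\alpha(\sigma)}).
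\end{equation}

Let $G$ be an indifference graph on $[n]$. An \emph{increasing spanning forest} $F$ of $G$ is obtained by joining each vertex to at most one of its smaller neighbors. The sizes of its trees form a partition $\lambda(F)$, and we order the trees by their minima. The weight $\wt(F)$ is the sum of two contributions. Each edge $\{x<y\}$ of a tree contributes the number of vertices of that tree strictly between $x$ and $y$. Each edge $\{x<y\}$ of $G$ such that the tree of $y$ precedes the tree of $x$ contributes $1$.

\begin{Thm}[Abreu--Nigro {\cite[Theorem 1.1 and Definition 3.1]{ANf}}]\label{thm:forest}
We have $X(G)=\sum_Fq^{\wt(F)}\rho_{\lambda(F)}$, where $F$ ranges over the increasing spanning forests of $G$.
\end{Thm}

We spell out the cases that we need. Let $a_v$ and $b_v$ be the numbers of smaller and of larger neighbors of $v$. We have $a_{v+1}\leq a_v+1$. The multisets $\{a_v\}$ and $\{b_v\}$ coincide, since each lists the roots of the chromatic polynomial. Put
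\[
t(G):=\prod_{v>1}[a_v]_q=\prod_{v<n}[b_v]_q.
\]
This polynomial is zero if $G$ is disconnected, and has constant term $1$ otherwise. An induced subgraph $G[A]$ is again an indifference graph after relabeling, so $t(G[A])$ is defined. The smaller neighbors of a vertex in $G[A]$ are the elements of $A$ immediately preceding it, so $t(G[A])$ enumerates the increasing trees on $A$ by weight. Thus Theorem \ref{thm:forest} gives
\begin{equation}\label{eq:few}
c_{(1^n)}(G)=1,\qquad c_{(n)}(G)=t(G),\qquad c_{(n-k,k)}(G)=\sum_{(A,B)}q^{\inv(A,B)}\,t(G[A])\,t(G[B]).
\end{equation}
The last sum is over the decompositions $[n]=A\sqcup B$ with $1\in A$ and $\{|A|,|B|\}=\{n-k,k\}$, and $\inv(A,B)$ counts the edges $\{x<y\}$ with $x\in B$ and $y\in A$. Also, at $q=1$ the coefficient $c_{(2,1^{n-2})}(G)$ is the number of edges of $G$.

\section{The forest expansion in the Hecke algebra}

In this section we study the right-hand side of Equation \eqref{eq:main2}.

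\begin{Def}
For $\xi\in\He_n$ we set
\[
\Phi(\xi):=\sum_{\sigma\in S_n}[T_{\sigma\sigma^c}](\xi T_{\sigma^c})\,\rho_{\lambda(\sigma)}.
\]
\end{Def}

\begin{Exa}
In $S_3$ we have $\sigma^c=s_2$ for $\sigma=(13)(2)$ and $\sigma=(132)$, and $\sigma^c=e$ for the other four permutations. Since $C_{321}T_{s_2}=qC_{321}$, we get
\[
\Phi(C_{321})=\rho_{1,1,1}+(q+2)\rho_{2,1}+(q+1)\rho_3,
\]
which enumerates the six increasing spanning forests of the triangle. On the other hand, $T_{321}T_{s_2}=(q-1)T_{321}+qT_{312}$ gives $\Phi(T_{321})=q\rho_{2,1}+(q-1)\rho_3$.
\end{Exa}

To prove that $\Phi=\ch$ we need base cases, a supply of linear relations, and a reduction to the base cases by means of those relations. We treat them in this order.

\begin{Prop}\label{prop:base}
For every composition $\alpha$ we have $\Phi(T_{\gamma_\alpha})=\prod_i\rho_{\alpha_i}$.
\end{Prop}
\begin{proof}
The product $T_sT_x$ is a combination of $T_x$ and $T_{sx}$. Hence $T_{\gamma_\alpha}T_{\sigma^c}$ is a combination of elements $T_{\gamma_\beta\sigma^c}$, where $\gamma_\beta$ is a subword of $\gamma_\alpha$. So $\sigma$ contributes to $\Phi(T_{\gamma_\alpha})$ only if $\sigma=\gamma_\beta$ for some $\beta$. In that case $\sigma^c=e$, and $[T_{\gamma_\beta}]T_{\gamma_\alpha}$ is $1$ for $\beta=\alpha$ and $0$ otherwise.
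\end{proof}

The relations come from the relative norm of Hoefsmit and Scott, which L.~K.~Jones \cite{LJ} used to construct central elements. Let $W'\subset W$ be standard parabolic subgroups of $S_n$, and let $D$ be the set of shortest representatives of $W/W'$. Put
\[
\Nm_{W'}^{W}(\zeta):=\sum_{x\in D}q^{-\ell(x)}T_x\zeta T_{x^{-1}}.
\]

\begin{Lem}\label{lem:norm}
If $\zeta\in\He_n$ commutes with $T_v$ for all $v\in W'$, then $\Nm_{W'}^W(\zeta)$ commutes with $T_v$ for all $v\in W$.
\end{Lem}
\begin{proof}
Fix a simple reflection $s\in W$. By Deodhar's lemma \cite[Lemma 2.1.2]{GP}, each $x\in D$ satisfies either $sx\in D$, or $sx=xs'$ for a simple reflection $s'\in W'$. In the second case $T_sT_x=T_xT_{s'}$ and $T_{x^{-1}}T_s=T_{s'}T_{x^{-1}}$, so the term of $x$ commutes with $T_s$. The other terms come in pairs of the form $\eta+q^{-1}T_s\eta T_s$. Multiplying such a pair by $T_s$ on either side gives $T_s\eta+\eta T_s+(1-q^{-1})T_s\eta T_s$.
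\end{proof}

The reduction is the one used in the construction of Ocneanu's trace \cite{VJ}. We record that it never moves $T_{s_1}$.

\begin{Lem}\label{lem:span}
Let $f$ be a linear function on $\He_n$ such that $f(\eta\xi)=f(\xi\eta)$ for all $\xi\in\He_n$ and $\eta\in\He_{[2,n]}$. If $f(T_{\gamma_\alpha})=0$ for every $\alpha$, then $f=0$.
\end{Lem}
\begin{proof}
Let $\Gamma_j$ be the set of products $T_{s_1}^{\epsilon_1}\cdots T_{s_{j-1}}^{\epsilon_{j-1}}$ with $\epsilon_i\in\{0,1\}$. We show by descending induction on $j$ that $f$ vanishes on $\Gamma_j\He_{[j,n]}$. The case $j=n$ is the hypothesis, and the case $j=1$ is the conclusion.

For $j<n$, the algebra $\He_{[j,n]}$ is spanned by $\He_{[j+1,n]}$ and the products $\eta T_{s_j}\eta'$ with $\eta,\eta'\in\He_{[j+1,n]}$. Every $g\in\Gamma_j$ commutes with $\eta$, so $f(g\eta T_{s_j}\eta')=f(gT_{s_j}\eta'\eta)$. Both $g$ and $gT_{s_j}$ belong to $\Gamma_{j+1}$, which completes the induction.
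\end{proof}

\begin{Prop}\label{prop:phi}
We have $\Phi=\ch$.
\end{Prop}
\begin{proof}
By Equations \eqref{eq:tau} and \eqref{eq:forget} we have $\Phi(\xi)=\tau(\xi Z_n)$, where
\[
Z_n:=\sum_{\sigma\in S_n}q^{-\ell(\sigma^c)-\ell(\gamma_{\alpha(\sigma)})}\;T_{\sigma^c}\,T_{\gamma_{\alpha(\sigma)}^{-1}}\,T_{(\sigma^c)^{-1}}\;\rho_{\lambda(\sigma)}.
\]
We argue by induction on $n$, with $Z_0=1$. For $j<n$ the function $\Phi$ is a trace on $\He_j$. Since $\tau$ is non-degenerate, $Z_j$ is central.

Suppose that the cycle of $\sigma$ containing $1$ has length $k$. Then $\sigma^c=xy\tilde\sigma^c$, with lengths adding, where $x$ is a shortest representative of $S_{[2,n]}/(S_{[2,k]}\times S_{[k+1,n]})$, $y\in S_{[2,k]}$, and $\tilde\sigma\in S_{[k+1,n]}$. Here $x$ records the set of entries of the first cycle, $y$ records their order, and $\tilde\sigma$ records the other cycles. Every triple $(x,y,\tilde\sigma)$ occurs exactly once. Therefore
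\[
Z_n=\sum_{k=1}^n\rho_k\,\Nm_{S_{[2,k]}\times S_{[k+1,n]}}^{S_{[2,n]}}\big(Y_k\widetilde Z_{n-k}\big),\qquad Y_k:=q^{1-k}\Nm_{\{e\}}^{S_{[2,k]}}\big(T_{s_{k-1}\cdots s_1}\big),
\]
where $\widetilde Z_{n-k}$ is the copy of $Z_{n-k}$ on the interval $[k+1,n]$.

By Lemma \ref{lem:norm}, the element $Y_k\in\He_{[1,k]}$ commutes with $\He_{[2,k]}$. So $Y_k\widetilde Z_{n-k}$ commutes with both $\He_{[2,k]}$ and $\He_{[k+1,n]}$, and a second application of the lemma shows that $Z_n$ commutes with $\He_{[2,n]}$. For $\eta\in\He_{[2,n]}$ we obtain $\Phi(\eta\xi)=\tau(\xi Z_n\eta)=\Phi(\xi\eta)$. By Proposition \ref{prop:base} and Theorem \ref{thm:ram}, Lemma \ref{lem:span} now applies to $f=\Phi-\ch$.
\end{proof}

\section{Relation with the chromatic quasisymmetric function}

We now prove the results of the introduction. Until the end of the proof of Theorem \ref{thm:main1} we fix $n\geq9$ and put $d:=n-7\geq2$. Let $G'$ and $G''$ be the indifference graphs of
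\[
\m'=(2,3,4,n-3,n-2,\ldots,n-2,n-1,n,n),\qquad \m''=(2,3,3,n-2,\ldots,n-2,n-1,n,n).
\]

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.7,v/.style={circle,fill=black,inner sep=1.6pt}]
\foreach \i in {1,...,9}{
  \node[v,label=below:$\i$] (a\i) at (\i,0) {};
  \node[v,label=below:$\i$] (b\i) at (\i+10,0) {};}
\draw (a1)--(a9);
\draw (a4) to[bend left=50] (a6);
\draw (a5) to[bend left=50] (a7);
\draw (b1)--(b3);
\draw (b4)--(b9);
\draw (b4) to[bend left=50] (b6);
\draw (b5) to[bend left=50] (b7);
\draw (b4) to[bend left=60] (b7);
\end{tikzpicture}
\caption{The graphs $G'$ (left) and $G''$ (right) for $n=9$.}
\label{fig:graphs}
\end{figure}

\begin{Prop}\label{prop:pi}
We have $\ch(C_{\pi_n})=[d+1]_q\,X(G')-q[d-1]_q\,X(G'')$.
\end{Prop}
\begin{proof}
We first work in $S_N$ with $N=d+3$. Let $w_0$ be the longest element and let $u=w_0s_1s_{N-1}$. The Kazhdan--Lusztig polynomials of $u$ are known (see \cite{BW}), but the identity we need also determines them. Define
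\[
U:=\sum_{v(1)\neq N,\ v(N)\neq1}T_v\;+\;q^{d}\sum_{v(1)=1,\ v(N)=N}T_v.
\]
We claim that
\begin{equation}\label{eq:quadric}
C_{[2,N-1]}\,C_{[1,2]}C_{[3,N]}\,C_{[2,N-1]}=(d!_q)^2\big(U+q[d-1]_q\,C_{[2,N]}\big).
\end{equation}
It suffices to check this when $q$ is a prime power. Then $\He_N$ is the convolution algebra of $GL_N$-invariant functions on pairs $(E,F)$ of complete flags in $\mathbb{F}_q^N$, with $T_v$ the indicator function of relative position $v$. The value of the left-hand side at $(E,F)$ is the number of pairs of flags $(E',F')$ with
\[
E'_1=E_1,\quad E'_{N-1}=E_{N-1},\quad E'_2=F'_2,\quad F'_1=F_1,\quad F'_{N-1}=F_{N-1}.
\]
This is $(d!_q)^2$ times the number of planes that contain $E_1+F_1$ and lie in $E_{N-1}\cap F_{N-1}$.

If $E_1\neq F_1$, there is one such plane when $F_1\subset E_{N-1}$ and $E_1\subset F_{N-1}$, that is, when $v(1)\neq N$ and $v(N)\neq1$. Otherwise there is none. If $E_1=F_1$, that is, if $v(1)=1$, there are $[d+1]_q$ planes when $v(N)=N$ and $[d]_q$ planes otherwise. This proves Equation \eqref{eq:quadric}.

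We have $\ell(u)=\binom N2-2=\binom{d+1}2+2d+1$. The left-hand side of Equation \eqref{eq:quadric}, divided by $(d!_q)^2$, is self-dual of degree $3\binom{d+1}2+1-2\binom d2=\ell(u)$. The element $q[d-1]_qC_{[2,N]}$ is self-dual of degree $d+\binom{d+2}2=\ell(u)$. Hence $U$ is self-dual of degree $\ell(u)$. If $T_v$ occurs in $U$, then $w_0v$ moves both $1$ and $N$, so $v=u$ or $\ell(v)<\ell(u)$. If $v$ fixes $1$ and $N$, then $\ell(u)-\ell(v)\geq2d+1$. The characterization in Section \ref{sec:KL} gives $U=C_u$.

Now shift $u$ and Equation \eqref{eq:quadric} to the interval $[3,n-2]$. We have $\pi_n=s_1s_2\,u\,s_{n-2}s_{n-1}$, so
\[
C_{\pi_n}=C_{s_1}C_{s_2}\,C_u\,C_{s_{n-2}}C_{s_{n-1}}.
\]
Put $J=[4,n-3]$, $L=C_{s_1}C_{s_2}C_{s_3}$ and $R=C_{[5,n-2]}C_{s_{n-2}}C_{s_{n-1}}$. Since $C_J$ commutes with $\He_{[1,3]}$ and $\He_{[n-2,n]}$, Equation \eqref{eq:quadric} gives
\begin{equation}\label{eq:Cpi}
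C_{\pi_n}=\frac{C_JLRC_J}{(d!_q)^2}-q[d-1]_q\,C_{s_1}C_{s_2}C_{[4,n-2]}C_{s_{n-2}}C_{s_{n-1}}.
\end{equation}
The last product of five factors is $\sum_{\sigma\leq\m''}T_\sigma$. As $L$ and $R$ commute and $\ch$ is a trace, we have $\ch(C_JLRC_J)=(d+1)!_q\ch(LC_JR)$. Finally, $C_JC_{[5,n-2]}$ is $d!_q$ times the sum of the $T_v$ with $v\in S_{[4,n-2]}$ and $v(4)\leq n-3$. So $LC_JR=d!_q\sum_{\sigma\leq\m'}T_\sigma$, and the result follows from Equation \eqref{eq:chss}.
\end{proof}

For $k=1,2$ we consider the linear functionals
\[
\delta_k:=c_{(n-k,k)}-2c_{(n)}.
\]
We say that an indifference graph on $[n]$ \emph{has two tails} if it is connected and $b_1=b_2=a_{n-1}=a_n=1$. Part (2) of the next lemma is the forest counterpart of the known fact that the second cohomology of a Hessenberg variety detects the bridges of its graph (see \cite{AMS}).

\begin{Lem}\label{lem:tails}
Let $G$ be an indifference graph on $[n]$.
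\begin{enumerate}
\item The constant term of $\delta_1(G)$ is non-negative.
\item If $G$ is connected, then $\delta_2(G)\equiv-\epsilon q\pmod{q^2}$ for an integer $\epsilon\geq0$, and $\epsilon=0$ if and only if $G$ has two tails.
\item If $G$ has two tails, then $\delta_1(G)=\sum_{v=4}^{n-3}q^{b_v}\,t(G-v)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Equation \eqref{eq:few} gives $c_{(n-1,1)}(G)=t(G-1)+\sum_{v>1}q^{b_v}t(G-v)$. If $G$ is disconnected, then $c_{(n)}(G)=0$. If $G$ is connected, then the terms $v=1$ and $v=n$ both have constant term $1$. This proves (1). If $G$ has two tails, these two terms equal $t(G)$, and the terms $v=2,3,n-2,n-1$ vanish because $G-v$ is disconnected. This proves (3).

For (2), write $t(G)=1+\mu q+\cdots$. Then $\mu$ is the number of vertices with $b_v\geq2$, and also the number with $a_v\geq2$. In Equation \eqref{eq:few} for $k=2$, the part of size two must be an edge $\{x<y\}$.

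Suppose that $x=1$, so that $\inv(A,B)=y-2$. The edge $\{1,2\}$ contributes $t(G)/([b_1]_q[b_2]_q)$. Modulo $q^2$, the edge $\{1,3\}$ contributes $q$ if $b_1\geq2$ and $b_2\geq2$, and there is no other contribution. Hence the edges with $x=1$ contribute $1+\mu q$ if $b_1=b_2=1$, and $1+(\mu-1)q$ otherwise. If $y=n$, then $\inv(A,B)=n-1-x$, and the same computation applies with $a_n,a_{n-1}$ in place of $b_1,b_2$.

It remains to see that $\inv(A,B)\geq2$ when $B=\{x,y\}$ with $1<x<y<n$ and $G[A]$ is connected. The edge $\{y,y+1\}$ is counted by $\inv(A,B)$. If $y>x+1$, so is $\{x,x+1\}$. If $y=x+1$, then connectedness of $G[A]$ forces $\{x-1,x+2\}$ to be an edge. Then $\{x,x+2\}$ is an edge as well, and it is counted.
\end{proof}

\begin{Lem}\label{lem:delta}
Suppose that $G$ has two tails, and that each of $1,\ldots,d-1$ occurs exactly once in the sequence $a_4,\ldots,a_{n-2}$. Then
\[
\delta_1(G)\equiv q[d]_q\,(d+1)!_q\pmod{q^{d+1}}.
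\]
\end{Lem}
\begin{proof}
The sequence has $d+2$ positive terms, starts with $a_4=1$, and rises by at most one at each step. So it is $1,2,\ldots,d,a_{n-3},a_{n-2}$, with $a_{n-3}\geq d$ and $a_{n-2}\geq d$. Let $\theta=1$ if $a_{n-2}=d$, which means that $\{4,n-2\}$ is not an edge, and let $\theta=0$ otherwise. Then $b_4=d+1-\theta$, and $b_v=n-2-v$ for $5\leq v\leq n-3$.

For $4\leq v\leq n-3$, the polynomial $t(G-v)$ is $(d-1)!_q$ times two factors $[i]_q$ with $i\geq d-1$. Hence $t(G-v)\equiv(d+1)!_q\pmod{q^{d-1}}$. For $v=n-3$ we have more precisely
\[
t(G-v)=d!_q\,[a_{n-2}-1]_q\equiv(d+1)!_q-\theta q^{d-1}\pmod{q^d}.
\]
Substituting in Lemma \ref{lem:tails}(3), we find that modulo $q^{d+1}$
\[
\delta_1(G)\equiv q\big((d+1)!_q-\theta q^{d-1}\big)+(q^2+\cdots+q^d)(d+1)!_q+\theta q^d=q[d]_q\,(d+1)!_q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}(1)]
Put $Y=\ch(C_{\pi_n})$. The components of $G''$ have sizes $3$ and $n-3$, so $c_{(n)}$, $\delta_1$ and $\delta_2$ vanish on $X(G'')$. The graph $G'$ has two tails, and $t(G')=[d]_q\,d!_q$. Moreover $t(G'-4)=0$, while $t(G'-v)=[d-1]_q(d-1)!_q$ and $b_v=n-2-v$ for $5\leq v\leq n-3$. Proposition \ref{prop:pi} and Lemma \ref{lem:tails} now give
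\begin{equation}\label{eq:Y}
\begin{aligned}
c_{(1^n)}(Y)&=1+q^d,&\qquad c_{(n)}(Y)&=[d]_q\,(d+1)!_q,\\
\delta_1(Y)&=q[d-1]_q\,(d+1)!_q,&\delta_2(Y)&\equiv0\pmod{q^2}.
\end{aligned}
\end{equation}

Assume that $Y=\sum_Gf_GX(G)$ with $f_G\in\mathbb{R}_{\geq0}[q,q^{-1}]$. Applying $c_{(1^n)}$ gives $\sum_Gf_G=1+q^d$. Hence $f_G=x_G+y_Gq^d$, where $x_G,y_G\geq0$ and $\sum x_G=\sum y_G=1$. Call $G$ \emph{active} if $x_G>0$.

The constant term of $c_{(n)}(Y)$ is $1$, so every active graph is connected. Since $d\geq2$, only active graphs contribute to the coefficient of $q$ in $\delta_2(Y)$. By Lemma \ref{lem:tails}(2), every active graph has two tails.

For an active graph $G$, let $\nu_j(G)$ be the number of occurrences of $j$ in $a_4,\ldots,a_{n-2}$. Multiplying the two expressions for $c_{(n)}(Y)$ by $(1-q)^{d+2}$, we obtain
\begin{equation}\label{eq:avg}
\sum_{G\text{ active}}x_G\prod_{i\geq1}(1-q^i)^{\nu_i(G)}\equiv\prod_{i=1}^{d-1}(1-q^i)\pmod{q^d}.
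\end{equation}
We claim that $\nu_j(G)=1$ for all active $G$ and all $1\leq j<d$. Suppose this is known for smaller values of $j$. Then only $j-1$ of the $d+2$ terms of the sequence are less than $j$. The sequence starts at $1$ and rises by at most one at each step, so $\nu_j(G)\geq1$. The coefficient of $q^j$ in Equation \eqref{eq:avg} gives $\sum x_G\nu_j(G)=1$, and the claim follows.

Thus Lemma \ref{lem:delta} applies to every active graph, and
\[
\delta_1(Y)\equiv q[d]_q\,(d+1)!_q+q^d\sum_Gy_G\,\delta_1(G)\big|_{q=0}\pmod{q^{d+1}}.
\]
By Equation \eqref{eq:Y}, the sum on the right equals $-1$. This contradicts Lemma \ref{lem:tails}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}(2)]
Here $n=9$ and $q=1$, so $Y=3X(G')-X(G'')$. Both graphs have $10$ edges (see Figure \ref{fig:graphs}). The only edges of $G'$ whose endpoints can be deleted without disconnecting it are $\{1,2\}$ and $\{8,9\}$, so $c_{(7,2)}(G')=8$. Together with Equation \eqref{eq:Y}, this gives
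\[
c_{(1^9)}(Y)=2,\quad c_{(2,1^7)}(Y)=20,\quad c_{(9)}(Y)=12,\quad c_{(8,1)}(Y)=30,\quad c_{(7,2)}(Y)=24.
\]
A decomposition with coefficients in $\mathbb{N}$ must therefore be $Y=X(G_1)+X(G_2)$, where the two graphs have $20$ edges in total and $t(G_1)+t(G_2)=12$.

For a connected graph on $[9]$ with $t\leq12$, the possibilities are as follows.
\[
\begin{array}{c|cccccc}
\text{the values }a_v>1&\text{none}&2&2,2&2,3&2,2,2&2,2,3\\\hline
t&1&2&4&6&8&12\\
\text{edges}&8&9&10&11&11&12
\end{array}
\]
If $G_1$ and $G_2$ were both connected, they would have $21$ or $22$ edges in total. So we may assume that $G_1$ belongs to the last column, and that $G_2$ is disconnected with $8$ edges. If $G_2$ has more than two components, then $c_{(7,2)}(G_2)=0$. If it has two, then its seven positive values $a_v$ have sum $8$ and product $2$, so $c_{(7,2)}(G_2)\leq2$. Hence
\begin{equation}\label{eq:G1}
c_{(7,2)}(G_1)\geq22\qquad\text{and}\qquad c_{(8,1)}(G_1)\leq30.
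\end{equation}

The cut vertices split $G_1$ into a chain of five blocks, one for each $v$ with $a_v=1$. The blocks that are not single edges are either a $K_3$ and a $K_4$, or one block $H$ on five vertices. In the second case the positive values $a_v$ of $H$ are $(1,2,2,3)$ or $(1,2,3,2)$, in order, and these two graphs are mirror images. The number $c_{(7,2)}(G_1)$ is the sum of $t(G_1-x-y)$ over the edges $\{x<y\}$, and we bound it in three parts.

If $1<x<y<9$, the term vanishes unless $x$ and $y$ are inner vertices of one block. A $K_4$ has one such edge, which contributes $2$. The block $H$ has three, which contribute $1$, $1$ and $0$. So these edges contribute $2$ in total.

The edges with $x=1$ contribute
\[
\sum_{y=2}^{b_1+1}\ \prod_{1<v<y}(b_v-1)\prod_{y<v<9}b_v\ \leq\prod_{1<v<9}b_v=\frac{12}{b_1},
\]
because the sum telescopes once we insert the factor $1=b_y-(b_y-1)$. When $b_1=1$ the contribution is exactly $12/b_2$. So it is $12$ if $b_1=b_2=1$, and at most $6$ otherwise. The same holds for the edges with $y=9$, with $a_9,a_8$ in place of $b_1,b_2$.

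If $G_1$ does not have two tails, we conclude that $c_{(7,2)}(G_1)\leq2+12+6=20$. If it has two tails, then its middle block is $H$. Deleting an inner vertex of $H$ leaves $t=2$, $2$ or $4$, so Lemma \ref{lem:tails}(3) gives $c_{(8,1)}(G_1)=24+8=32$. Both cases contradict \eqref{eq:G1}.
\end{proof}

\begin{Rem}
Part (2) persists in $S_n$ for $n>9$ if we append fixed points to $\pi_9$, which multiplies the character by $p_1^{n-9}$. Indeed, $X(G)$ at $q=1$ is $p$-positive and contains $p_\lambda$, where $\lambda$ lists the sizes of the components of $G$. So each summand would have $n-9$ isolated vertices, and these could be cancelled. On the other hand, part (2) does not extend to real coefficients. The function $\ch(C_{\pi_9})$ is $h$-positive by \cite{McN}, and $h_\lambda$ is a positive multiple of $X(G)$ at $q=1$ when $G$ is a union of complete graphs of sizes $\lambda_i$.
\end{Rem}

We turn to the positive results, where $n$ is again arbitrary.

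\begin{proof}[Proof of Theorem \ref{thm:main2}]
Equation \eqref{eq:main2} is Proposition \ref{prop:phi}. For $\xi=C_w$ it reads
\[
c_\lambda(w)=\sum_{\lambda(\sigma)=\lambda}[T_{\sigma\sigma^c}](C_wT_{\sigma^c}),
\]
and every summand lies in $\mathbb{N}[q]$ by Theorem \ref{thm:DL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The traces $\tr_z$ and $\xi\mapsto\sum_\lambda c_\lambda(\ch(\xi))z^{n-\ell(\lambda)}$ both send $T_{\gamma_\alpha}$ to $z^{\ell(\gamma_\alpha)}$. They are equal by Lemma \ref{lem:span}. Hence $\tr_z(C_w)=\sum_\lambda c_\lambda(w)z^{n-\ell(\lambda)}$, and Theorem \ref{thm:main2} applies.
\end{proof}

We close with a comment on the source of the counterexample. The first term of Equation \eqref{eq:Cpi} is a multiple of a product of elements $C_I$, and its character $[d+1]_qX(G')$ does have the form required by Conjecture \ref{conj}. The property is lost only when the second term is subtracted.

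\begin{Question}
Does Conjecture \ref{conj} hold for those $w$ such that $C_w$ is a scalar multiple of a product of elements $C_I$?
\end{Question}

We also do not know whether $9$ is the least $n$ for which the conjecture fails.

\end{document}
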